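\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{co}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\jac}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\emb}{emb}

\title[The Abhyankar-Moh theorem in positive characteristic]{The
Abhyankar-Moh theorem fails in bounded genus in every positive
characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that fixed semigroups which are excluded by the Abhyankar-Moh
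(semigroup) Theorem, such as $\langle 6,7,8,9,10\rangle$, are
semigroups at infinity of plane curves in all but finitely many
positive characteristics. We also show that, in every positive
characteristic, the nodal cubic and certain smooth curves with one
place at infinity have infinitely many plane embeddings up to
automorphisms and Frobenius substitutions.
\end{abstract}

\maketitle

\section{Introduction}

In the 1970s, Abhyankar and Moh \cite{am1,am2} found that an affine
plane curve with only one place at infinity is subject to strong
numerical restrictions. The pole orders of its regular functions form
the {\it semigroup at infinity}, and their semigroup theorem says that
it is generated by a so-called $\delta$-sequence. The semigroup
depends only on the abstract curve, so the theorem is an obstruction
to planarity; Sathaye used it in this way in \cite{sat}. It also
bounds the degree of the curve, after an automorphism of the plane, in
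terms of the {\it genus} (the number of gaps) of the semigroup. This
is the basis of the finiteness results of Abhyankar and Singh
\cite{as} on embeddings. Galindo and Monserrat \cite{gm} extended the
theorem to plane valuations at infinity. Recent accounts are
\cite{gmmm,asma}.

These results hold in characteristic zero. In characteristic $p$ they
require that $p$ not divide both pole orders of the coordinates. That
is a hypothesis on the embedding, whereas the conclusion concerns the
abstract curve, and two questions arise. The first is whether the
hypothesis can be replaced by an intrinsic one: {\it does the theorem
hold when $p$ is large compared with the genus?} The second comes from
the non-rectifiable lines of Segre and Nagata (see \cite{nag,gan}),
which become coordinate lines when one is allowed to extract $p$-th
roots of coordinates. Reductions of this kind are the usual approach
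to the classification of lines \cite{dai}. {\it Does finiteness of the
embeddings return if these Frobenius substitutions are admitted as
equivalences?}

Pathologies in a given characteristic are well known. Campillo and
Farr\'an \cite{cf} point out a curve in characteristic $2$ for which
the description of the semigroup by approximate roots breaks down, and
Koll\'ar \cite{kol} gives projective plane rational curves over $\F_2$
of large degree whose only singularity is a double point. However, the
semigroup of a line is $\N$, and the usual Artin-Schreier examples of
positive genus have genus growing with $p$. As far as we know, neither
question has been answered.

We answer both in the negative. There is an explicit curve over $\Z$,
with one node, one place at infinity and semigroup
$\langle 6,7,8,9,10\rangle$, which has no closed embedding in the
plane in characteristic zero, but which {\it has one modulo every
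prime, with at most three exceptions}. The same happens, with finitely
many exceptions, for infinitely many of the semigroups
$\langle g,g+1,\ldots,2g-2\rangle$. It follows that the conclusion of
the Abhyankar-Moh Theorem, and of its version for valuations, fails in
every positive characteristic with genus bounded independently of the
characteristic. As for the second question, finiteness up to Frobenius
fails in every positive characteristic already for the nodal cubic,
and it also fails for smooth curves.

Our nodal plane models are the trinomials $y^{u+1}+x^{v+1}=xy$, where
$uv=1+sp^e$ and $u\equiv-1 \pmod p$. It is classical that trinomial
curves are quotients of Fermat curves. The point here is that the
factor $p^e$ only contributes a purely inseparable map, and that the
congruence on $u$ moves all the resulting singularities to infinity.
The affine curve then depends only on $s$ and on $u$ modulo $s$.
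Finding $u$ for given $s$ and $p$ is a problem of the type of Artin's
primitive root conjecture, which we treat by the method of Gupta and
Murty \cite{gumu} and Heath-Brown \cite{hb}. Our smooth examples use
changes of generator of the form $y\mapsto ay^q+b$, with
$a,b\in k(x)$. These appear in the work of Bell and Nguyen \cite{bn}
on monogenic orders; what we add is that they can produce embeddings
which no automorphism of the perfect closure of the plane relates.

Section \ref{s2} recalls the Abhyankar-Moh Theorem and introduces
equivalence up to Frobenius, together with an invariant for it.
Section \ref{s3} constructs the curves and their plane models and
solves the arithmetic problem. The main results, Theorems \ref{main}
and \ref{infinite}, are in Section \ref{s4}.

\section{Curves with one place at infinity and their equivalence}
\label{s2}

Throughout, $k$ is an algebraically closed field and $\N$ is the set
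of non-negative integers. An embedding is a closed immersion. The
genus of an integral curve is that of its smooth projective model.

\begin{de}
An integral affine curve $C$ over $k$ has {\it only one place at
infinity} if its normalization is the complement of one point $P$ in a
smooth projective curve. Its {\it semigroup at infinity} is
\[
S_{C,\infty}:=\{-\ord_P(h)\mid h\in\mathcal{O}(C)\setminus\{0\}\}.
\]
\end{de}

For a plane curve, this means that its projective closure has a single
point on the line at infinity and a single branch there.

\begin{de}
Let $\delta_0,\ldots,\delta_h$ be positive integers, and put
$d_j=\gcd(\delta_0,\ldots,\delta_{j-1})$ and $n_j=d_j/d_{j+1}$. They
form a {\it $\delta$-sequence} if
\begin{itemize}
\item[(1)] $d_{h+1}=1$ and $n_j>1$ for $1\le j\le h$;
\item[(2)] $n_j\delta_j\in\langle\delta_0,\ldots,\delta_{j-1}\rangle$
for $1\le j\le h$;
\item[(3)] $\delta_0>\delta_1$ and $\delta_j<n_{j-1}\delta_{j-1}$ for
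$2\le j\le h$.
\end{itemize}
\end{de}

\begin{theo}[Abhyankar-Moh; see {\cite[Th. 2.1]{gm}}]\label{AM}
Let $C\subset\A^2=\Spec k[x,y]$ have only one place at infinity $P$.
If the characteristic of $k$ does not divide $\gcd(\ord_Px,\ord_Py)$,
then $S_{C,\infty}$ is generated by a $\delta$-sequence.
\end{theo}

For $g\ge3$ we consider the semigroup of genus $g$
\[
\Sigma_g:=\langle g,g+1,\ldots,2g-2\rangle
=\N\setminus\{1,2,\ldots,g-1,2g-1\}.
\]

\begin{lem}\label{notdelta}
If $g\ge5$, then $\Sigma_g$ is not generated by a $\delta$-sequence.
\end{lem}

\begin{proof}
Write $\mult(S)$ for the least positive element of a semigroup $S$ and
$\emb(S)$ for the number of its minimal generators. We recall why
$\mult(S)\ge2^{\emb(S)-1}$ when $S$ is generated by a sequence
satisfying (1) and (2). If $h=0$, then $S=\N$. If $h\ge1$, put
$d=d_h=n_h\ge2$ and
$S'=\langle\delta_0/d,\ldots,\delta_{h-1}/d\rangle$. By induction the
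inequality holds for $S'$. We have $S=dS'+\N\delta_h$ and, by (2),
$\delta_h\in S'$. If $\delta_h$ is a minimal generator of $S'$, then
$\emb(S)\le\emb(S')$ and $\mult(S)\ge\mult(S')$. Otherwise
$\emb(S)\le\emb(S')+1$ and $\mult(S)\ge2\mult(S')$. In both cases the
inequality holds for $S$.

For $\Sigma_g$ the inequality reads $g\ge2^{g-2}$, which is false when
$g\ge5$.
\end{proof}

In the rest of this section $k$ has characteristic $p>0$. Let
$R=\bigcup_n k[x^{1/p^n},y^{1/p^n}]$ be the perfect closure of
$k[x,y]$.

\begin{de}
Two plane curves with irreducible equations $f,f'\in k[x,y]$ are {\it
$F$-equivalent} if some $k$-automorphism of $R$ maps $\sqrt{fR}$ onto
$\sqrt{f'R}$. Two embeddings of a curve are $F$-equivalent if their
images are.
\end{de}

The automorphisms of $R$ include those of $k[x,y]$ and the Frobenius
substitutions $(x,y)\mapsto(x^p,y)$ and $(x,y)\mapsto(x^{1/p},y)$. To
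tell classes apart, we use the translates of a curve. Let $\gamma(f)$
be the largest genus of an irreducible component of a curve
$f=\lambda$, with $\lambda\in k$. It is finite, because these
components have degree at most $\deg f$.

\begin{prop}\label{invariant}
If $f=0$ and $f'=0$ are $F$-equivalent, then $\gamma(f)=\gamma(f')$.
\end{prop}

\begin{proof}
Let $\varphi$ be the automorphism. For large $n$, the element
$\varphi(f)^{p^n}$ is a polynomial with the same zeros as $f'$. Hence
$\varphi(f)=c\,(f')^{r}$, with $c\in k^*$ and $0<r\in\Z[1/p]$. The
same argument for $\varphi^{-1}$ shows that $r$ is a unit of
$\Z[1/p]$, so $r=p^t$ with $t\in\Z$. Therefore
$\varphi(f-\lambda)=c\,(f'-\lambda')^{p^t}$, where
$\lambda\mapsto\lambda'$ is a bijection of $k$.

Thus the components of $f=\lambda$ correspond to those of
$f'=\lambda'$, and the function fields $K,K'$ of corresponding
components have $k$-isomorphic perfect closures. For large $n$, then,
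$(K')^{1/p^n}$ is a finite purely inseparable extension of both $K$
and $K'$. Such extensions preserve the genus \cite[IV.2.5]{har}.
\end{proof}

We will also need a standard semicontinuity property.

\begin{lem}\label{special}
Let $H\in k[\tau,x,y]$ be monic in $y$. If all the components of the
curves $H(c,x,y)=0$, $c\in k^*$, have genus at most $\gamma$, then so
do the components of $H(0,x,y)=0$.
\end{lem}

\begin{proof}
Replace the $\tau$-line by a finite cover, and fix a point over
$\tau=0$. We may assume that the reduced components of the generic
fibre are geometrically integral, that their projective normalizations
are smooth, and that these have semistable reduction at the chosen
point \cite{dm}. Specializing at a general closed point shows that
their genera are at most $\gamma$.

By flatness, a component $Y$ of the special fibre lies in the closure
$W$ of a component of the generic fibre. A curve over $Y$ in the
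normalization of $W$ defines a divisorial valuation of $k(W)$, whose
residue field $\kappa$ is a finite extension of $k(Y)$. On a regular
semistable model, the centre of this valuation is either a component
of the special fibre or a point. In the second case the valuation is
reached by point blowing-ups, and $\kappa$ is rational. So $\kappa$
has genus at most $\gamma$ in both cases, and the same holds for its
subfield $k(Y)$.
\end{proof}

\section{Plane models in positive characteristic}\label{s3}

\subsection{Nodal quotients of Fermat curves}

Fix positive integers $s,i$ with $\gcd(i(i+1),s)=1$. In particular $s$
is odd. Put
\[
\Lambda:=\{(m,n)\in\Z^2\mid n\equiv im\pmod s\}.
\]

\begin{de}
Let $\cA_{s,i}$ be the subring of $\Z[\xi,\eta]/(\xi^s+\eta^s-1)$
spanned by $1$ and the monomials $\xi^m\eta^n$ with $(m,n)\in\Lambda$
and $m,n\ge1$. When the characteristic of $k$ does not divide $s$, we
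write $N_{s,i}:=\Spec(\cA_{s,i}\otimes k)$.
\end{de}

Put $T=\xi^s$, so that $\eta^s=1-T$. The ambient ring is free over
$\Z[T]$, with basis $\xi^m\eta^n$, $0\le m,n<s$. For $1\le r\le s$,
let $\mu_r=\xi^r\eta^{r'}$, where $1\le r'\le s$ and
$r'\equiv ir\pmod s$. Then $\mu_s=T(1-T)$ and
\begin{equation}\label{decomp}
\cA_{s,i}=\Z\oplus\bigoplus_{r=1}^s\Z[T]\,\mu_r .
\end{equation}
This ring is generated by the elements $\mu_r$ and $T\mu_r$. As an
abelian group it is a direct summand of the ambient ring, so
$\cA_{s,i}\otimes k$ is the subring of
$k[\xi,\eta]/(\xi^s+\eta^s-1)$ given by the same formula.

\begin{prop}\label{curve}
The curve $N_{s,i}$ is obtained from a smooth curve $X$ by identifying
two points to form a node. It has only one place at infinity, and its
semigroup at infinity is
\[
S_{s,i}:=\{0\}\cup\{m+n\mid (m,n)\in\Lambda,\ m,n\ge1\}.
\]
Moreover $S_{2g-1,g-1}=\Sigma_g$ for $g\ge3$, and $N_{1,1}$ is the
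nodal cubic.
\end{prop}

\begin{proof}
The group of $s$-th roots of unity acts on the smooth curve
$\xi^s+\eta^s=1$ by $(\xi,\eta)\mapsto(\zeta^{-i}\xi,\zeta\eta)$. Let
$X$ be the quotient, so that
\[
\mathcal{O}(X)=k[T]\oplus\bigoplus_{r=1}^{s-1}k[T]\mu_r .
\]
Since $i$ and $i+1$ are prime to $s$, the action is simply transitive
on the $s$ points with $\xi=0$, on the $s$ points with $\eta=0$, and
on the $s$ points at infinity. Let $Q_0$, $Q_1$ and $P$ be the images
of these three orbits. The quotient map is unramified over them.
Hence, for $(m,n)\in\Lambda$,
\begin{equation}\label{divisor}
\operatorname{div}(\xi^m\eta^n)=mQ_0+nQ_1-(m+n)P .
\end{equation}
By (\ref{decomp}),
$\cA_{s,i}\otimes k=\{h\in\mathcal{O}(X)\mid h(Q_0)=h(Q_1)\}$. This
proves the assertions on the node and on the place at infinity, and
identifies $N_{1,1}$.

The pole order of $T^j\mu_r$ is $js+r+r'\equiv(i+1)r\pmod s$. So the
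basis formed by $1$ and the $T^j\mu_r$ has pairwise distinct pole
orders, and these are the elements of $S_{s,i}$.

If $s=2g-1$ and $i=g-1$, then $\Lambda$ is defined by
$m+2n\equiv0\pmod s$. When $m+2n=js$ and $m,n\ge1$, the sum $m+n$
takes all integer values in the open interval $(js/2,js)$. For $j=1$
these are $g,\ldots,2g-2$, and for $j\ge2$ they are together all the
integers larger than $s$.
\end{proof}

The semigroups $S_{s,i}$ belong to the class of opened modular
semigroups of \cite{ru}.

\subsection{Trinomial models}

\begin{de}
Let $p$ be a prime not dividing $s$. A positive integer $u$ is {\it
$p$-admissible} for $(s,i)$ if
\begin{itemize}
\item[(a)] $u\equiv i\pmod s$ and $u\equiv-1\pmod p$;
\item[(b)] $u$ divides $1+sp^e$ for some $e\ge0$;
\item[(c)] $u+1$ is not a power of $p$.
\end{itemize}
\end{de}

Conditions (a) and (c) imply $u\ge2$. Since $p$ is a unit modulo $u$,
condition (b) holds for infinitely many $e$ if it holds for one.

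\begin{prop}\label{trinomial}
Let $k$ have characteristic $p\nmid s$, let $u$ be $p$-admissible for
$(s,i)$, and write $1+sp^e=uv$. Then the functions
\[
x=\xi\eta^u,\qquad y=\xi^v\eta
\]
give an isomorphism of $N_{s,i}$ onto the plane curve with equation
\[
f_e:=y^{u+1}+x^{v+1}-xy=0 .
\]
For fixed $u$, the invariant $\gamma(f_e)$ tends to infinity with $e$.
In particular, $N_{s,i}$ has infinitely many pairwise
non-$F$-equivalent embeddings in $\A^2$, all defined over $\F_p$.
\end{prop}

\begin{proof}
We have $u\equiv i$ and $iv\equiv1$ modulo $s$, so $x,y\in\cA_{s,i}$.
Put $q=p^e$. As $uv-1=sq$,
\begin{equation}\label{frob}
y^u/x=\xi^{sq}=T^q,\qquad x^v/y=\eta^{sq}=(1-T)^q=1-T^q .
\end{equation}
Adding these equalities gives $f_e(x,y)=0$.

The map $\phi=(x,y):N_{s,i}\to\A^2$ is finite, because $x$ has a pole
at $P$. To see that it is an embedding, it suffices to show that it is
injective on points and on Zariski tangent spaces.

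By (\ref{divisor}), $\phi$ sends the node to the origin and sends
$X^\circ=X\setminus\{Q_0,Q_1\}$ into the set $xy\ne0$. The lattice
$\Lambda$ is generated by $(s,0)$, $(0,s)$ and $(1,u)$. Hence
$X^\circ$ is the curve
\[
x^s=T(1-T)^u,\qquad T\ne0,1 .
\]
By (\ref{frob}), the values of $x$ and $y$ at a point of $X^\circ$
determine that of $T$, and therefore the point. So $\phi$ is
injective.

As $p\nmid s$, the form $dT$ has no zero on $X^\circ$. Since
$u\equiv-1\pmod p$,
\[
s\,\frac{dx}{x}=\frac{dT}{T}-u\,\frac{dT}{1-T}=\frac{dT}{T(1-T)} .
\]
Thus $dx$ has no zero on $X^\circ$ either. The cotangent space of
$N_{s,i}$ at the node is the direct sum of the cotangent spaces of $X$
at $Q_0$ and $Q_1$. At these two points $x$ has orders $1$ and
$u\ge2$, and $y$ has orders $v$ and $1$. So $x$ and $y$ span that
space, and $\phi$ is an embedding.

By (\ref{divisor}), $[k(X):k(x)]=u+1$. Since $k(X)=k(x,y)$ and $f_e$
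is monic of degree $u+1$ in $y$, it is the irreducible equation of the
image.

It remains to estimate $\gamma(f_e)$. Put $A=u+1$ and $B=v+1$, and
write $A=p^ta$ with $p\nmid a$. By (c), $a>1$. We have $uB=A+sp^e$.
Hence, for $e>t$, we can write $B=p^tb$ with $p\nmid b$, and $b$ tends
to infinity with $e$. Since $AB-A-B=sq$, for $\tau\in k^*$ the
substitution $(x,y)\mapsto(\tau^{-A}x,\tau^{-B}y)$ transforms the
curve $f_e=\tau^{-AB}$ into
\[
y^A+x^B-\tau^{sq}xy-1=0 .
\]
At $\tau=0$ this equation becomes $(y^a+x^b-1)^{p^t}=0$. By Lemma
\ref{special}, $\gamma(f_e)$ is at least the genus of $y^a+x^b=1$:
\[
\gamma(f_e)\ \ge\ \frac{(a-1)(b-1)+1-\gcd(a,b)}{2}.
\]
The right side tends to infinity with $e$. The last assertion follows
from Proposition \ref{invariant}.
\end{proof}

\noindent{\bf Examples.} Take $(s,i)=(11,5)$. Each of the following
curves is isomorphic to $N_{11,5}$ in the indicated characteristic, so
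its semigroup at infinity is $\langle6,7,8,9,10\rangle$.
\[
\begin{array}{c|l|l}
p&1+11p^e=uv&\text{equation}\\ \hline
2&1+11\cdot2^2=5\cdot9&y^{6}+x^{10}=xy\\
3&1+11\cdot3^2=5\cdot20&y^{6}+x^{21}=xy\\
5&1+11\cdot5^4=764\cdot9&y^{765}+x^{10}=xy\\
7&1+11\cdot7^2=27\cdot20&y^{28}+x^{21}=xy
\end{array}
\]
For $s=1$ and $p=2$, the factorization $1+2^6=5\cdot13$ shows that the
curve $y^6+x^{14}=xy$ is isomorphic to the nodal cubic. It is
parametrized by $x=T(1-T)^5$, $y=T^{13}(1-T)$.

\subsection{Existence of admissible integers}

If $s=1$, or if $s$ is allowed to depend on $p$, the problem is
elementary.

\begin{lem}\label{elementary}
For every prime $p$ there are infinitely many integers $u$ which are
$p$-admissible both for $(1,1)$ and for $(2u+1,u)$.
\end{lem}

\begin{proof}
If $p=2$, let $\ell=5$ and let $m$ be any positive integer. If $p$ is
odd, use Dirichlet's theorem to choose a prime $\ell\equiv1\pmod4$
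which is not a square modulo $p$, and let $m$ be any positive odd
multiple of $(p-1)/2$. Put $u=\ell^m$. Then $u\equiv-1\pmod p$, and so
$p\nmid 2u+1$. As $u+1\equiv2\pmod4$ and $u+1>2$, the integer $u+1$ is
not a prime power.

The prime $p$ is not a square modulo $\ell$ (by quadratic reciprocity
when $p$ is odd). Hence it has even order in the cyclic group
$(\Z/u\Z)^*$, and $u$ divides $1+p^e$ for some $e$. Then $u$ also
divides $1+(2u+1)p^e$.
\end{proof}

For fixed $s>1$ we use the following sieve result.

\begin{theo}[Heath-Brown {\cite[Lemma 1]{hb}}]\label{HB}
Let $D\in\{2,4,8\}$, and let $c,M$ be coprime integers with
$D\mid c-1$, $16\mid M$ and $\gcd((c-1)/D,M)=1$. There are
$\alpha\in(1/4,1/2]$ and $\epsilon>0$ such that, for large $z$, there
are $\gg z/(\log z)^2$ primes $\ell\le z$ with $\ell\equiv c\pmod M$
for which $n=(\ell-1)/D$ is either a prime or a product $r_1r_2$ of
two primes with $n^\alpha\le r_1\le n^{1/2-\epsilon}$.
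\end{theo}

The next lemma is the argument of \cite{gumu,hb}. We include it
because we must keep track of the arithmetic progression.

\begin{lem}\label{three}
Let $D,c,M$ be as in Theorem \ref{HB}, and let $p_1,p_2,p_3$ be
distinct primes. There are a prime $\ell\equiv c\pmod M$ and an index
$j$ such that $\ell\neq p_j$, the order of $p_j$ modulo $\ell$ is a
multiple of $(\ell-1)/D$, and $\ell+1$ is not a power of $p_j$.
\end{lem}

\begin{proof}
We first show that, for $t$ fixed distinct primes $\pi_1,\ldots,\pi_t$
and $Y\geq 1$, there are $O(Y^{1+1/t})$ primes $\ell$ modulo which
they generate a group of order at most $Y$. For such an $\ell$, two of
the products $\prod\pi_j^{a_j}$ with $0\le a_j\le Y^{1/t}$ are
congruent. So $\ell$ divides the numerator of a non-zero number
$\prod\pi_j^{b_j}-1$ with $|b_j|\le Y^{1/t}$. There are $O(Y)$ such
numerators, and each has $O(Y^{1/t})$ prime factors.

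Now take the primes $\ell\le z$ given by Theorem \ref{HB}, other than
the $p_j$. Discard those for which
\begin{itemize}
\item $\ell+1$ is a power of some $p_j$; or
\item some $p_j$ has order at most $Dz^{1/2-\epsilon}$ modulo $\ell$;
or
\item $p_1,p_2,p_3$ generate a group of order at most $Dz^{1-\alpha}$
modulo $\ell$.
\end{itemize}
The number of discarded primes is
\[
O(\log z)+O(z^{1-2\epsilon})+O(z^{4(1-\alpha)/3})=o(z/(\log z)^2),
\]
because $\alpha>1/4$. So some $\ell$ remains when $z$ is large.

If $n=(\ell-1)/D$ is prime, it divides the order of each $p_j$, since
that order exceeds $D$. Suppose that $n=r_1r_2$, and note that
$r_1\neq r_2$. The order of each $p_j$ exceeds $Dr_1$, so it is a
multiple of $r_2$. If none of the three orders were a multiple of
$r_1$, the group generated by $p_1,p_2,p_3$ would have order at most
$Dr_2\le Dz^{1-\alpha}$. Hence one of them is a multiple of $n$.
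\end{proof}

Below, $\jac{\cdot}{\cdot}$ denotes the Jacobi symbol.

\begin{prop}\label{admissible}
Assume that $\gcd(i(i^2-1),s)=1$.
\begin{itemize}
\item[(i)] If $\jac{-i}{s}=-1$, there are at most two primes
$p\nmid s$ for which no integer is $p$-admissible for $(s,i)$.
\item[(ii)] In any case, there are at most two such primes with
$p\equiv3\pmod4$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that $p_1,p_2,p_3$ are three such primes, and put
$M=16\,s\,p_1p_2p_3$.

(i) Choose $c$ with $c\equiv7\pmod{16}$, $c\equiv i\pmod s$ and
$c\equiv-1\pmod{p_j}$ for all $j$. These conditions are compatible,
also when some $p_j$ equals $2$. Both $c$ and $(c-1)/2$ are prime to
$M$; here we use $\gcd(i(i-1),s)=1$. Lemma \ref{three} with $D=2$
gives $\ell$ and $j$ such that every square in $\F_\ell^*$ is a power
of $p_j$. Since $\ell\equiv3\pmod4$, quadratic reciprocity gives
\[
\jac{-s}{\ell}=-\jac{s}{\ell}=-\jac{-\ell}{s}=-\jac{-i}{s}=1 .
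\]
So $-s^{-1}\equiv p_j^e\pmod\ell$ for some $e\ge0$. Thus $u=\ell$ is
$p_j$-admissible, a contradiction.

(ii) Choose $c$ in the same way, except that $c\equiv5\pmod{16}$, and
apply Lemma \ref{three} with $D=4$. For the resulting $\ell$ and $j$,
\[
\jac{p_j}{\ell}=\jac{\ell}{p_j}=\jac{-1}{p_j}=-1 .
\]
Hence the order of $p_j$ modulo $\ell$ is a multiple of $4$, as well
as of the odd number $(\ell-1)/4$. So $p_j$ is a primitive root modulo
$\ell$, and $u=\ell$ is again $p_j$-admissible.
\end{proof}

\subsection{A smooth curve}

Let $k$ have characteristic $p>0$. Define integers $E_n$ and
polynomials $c_n,h_n\in\F_p[x]$, for $n\geq 0$, by
\begin{gather*}
E_0=0,\qquad E_{n+1}=p^2E_n+1,\qquad c_n=x^{(p-1)E_n},\\
h_0=1+x^p,\qquad h_{n+1}=h_n+c_{n+1}h_n^p .
\end{gather*}
Note that $c_{n+1}=x^{p-1}c_n^{p^2}$ and $h_n(0)=1$. Let $C_n$ be the
plane curve defined by
\[
G_n:=y^{p^2}+x\,(y+c_ny^p+h_n).
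\]

\begin{prop}\label{smooth}
The curves $C_n$ are smooth, have only one place at infinity and are
all isomorphic. Moreover $\gamma(G_n)$ tends to infinity with $n$.
\end{prop}

\begin{proof}
The polynomial $G_n$ is irreducible, by Eisenstein's criterion at
$x=0$. We have $\partial G_n/\partial y=x$. The only point of $C_n$
with $x=0$ is the origin, where $\partial G_n/\partial x=1$. So $C_n$
is smooth. Give $x$ and $y$ the coprime weights $p^2$ and $p+1$. The
leading form of $G_0$ is then $y^{p^2}+x^{p+1}$, so $C_0$ has only one
place at infinity.

In $\mathcal{O}(C_0)$, put $y_0=y$ and $y_{n+1}=y_n+c_ny_n^p$. We
claim that $G_n(x,y_n)=0$. If this holds for $n$, then
$y_n^{p^2}=-x(y_{n+1}+h_n)$, and therefore
\[
y_{n+1}^{p^2}=y_n^{p^2}+c_n^{p^2}\bigl(y_n^{p^2}\bigr)^p
=-x\bigl(y_{n+1}+h_n+c_{n+1}(y_{n+1}+h_n)^p\bigr).
\]
This says that $G_{n+1}(x,y_{n+1})=0$. Thus the subring $k[x,y_n]$ of
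$\mathcal{O}(C_0)$ is isomorphic to $\mathcal{O}(C_n)$. Both rings are
normal and finite of degree $p^2$ over $k[x]$, so they are equal.
Hence $C_n\cong C_0$.

We now show that the curve $G_n=1$ is highly ramified over $x=\infty$.
Work in an algebraic closure of $K=k((1/x))$, with $|x|>1$. For a
finite separable extension $K'/K$, let $\mathfrak{d}(K')$ be the
exponent of its different divided by $[K':K]$. This number does not
decrease when $K'$ is enlarged, and
\begin{equation}\label{subadd}
\mathfrak{d}(K'K'')\le\mathfrak{d}(K')+\mathfrak{d}(K''),
\end{equation}
because the different of $K'K''/K'$ divides that of $K''/K$ (see
\cite[Ch. III]{ser}). Let $L=K(y_0)$ be the completion of $k(C_0)$ at
infinity. It contains every $y_n$.

Let $n\ge2$, and put $E=E_n$ and $E'=E_{n-1}$. Then $E-1=p^2E'$ and
$p\nmid E'$. Let $w_0$ satisfy $w_0^p+w_0=x^{E-1}$. The element
$w_0-x^{pE'}+x^{E'}$ is a root of $W^p+W=x^{E'}$. So $K(w_0)$ is an
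Artin-Schreier extension of degree $p$, with
\[
\mathfrak{d}(K(w_0))=(p-1)(E'+1)/p .
\]
Put $\theta=x^{E-1-p^2E}$. Since $|w_0|=|x|^{(E-1)/p}$ and $p+1<p^2$,
both $\theta$ and $\theta w_0^{p^2}$ have absolute value less than
$1$. By Hensel's lemma there is $w$ with $|w-w_0|<1$ and
\[
w^p+w+\theta w^{p^2}=x^{E-1}.
\]
The other conjugates of $w_0$ differ from it by non-zero constants, so
Krasner's lemma gives $K(w_0)\subseteq K(w)$.

Set $y'=y_n+x^{-E}w$. As $G_n-xh_n$ is additive in $y$,
\[
G_n(x,y')=x^{-p^2E}w^{p^2}+x^{1-E}(w^p+w)=1 .
\]
So $K(y')$ is the completion, at a place over $x=\infty$, of the
function field of a component $Y$ of $G_n=1$. The map $x:Y\to\A^1$ is
separable of degree at most $p^2$. Since $K(w_0)\subseteq L\,K(y')$,
the Hurwitz formula and (\ref{subadd}) show that the genus $g(Y)$
satisfies
\[
2g(Y)-2\ \ge\ -2p^2+\mathfrak{d}(K(y'))
\ \ge\ -2p^2+\frac{(p-1)(E_{n-1}+1)}{p}-\mathfrak{d}(L).
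\]
As $L$ does not depend on $n$, the right side tends to infinity.
\end{proof}

\section{Semigroups at infinity and embeddings}\label{s4}

We can now answer the two questions of the introduction. The first
theorem shows that no lower bound on the characteristic in terms of
the semigroup can replace the hypothesis of Theorem \ref{AM}.

\begin{theo}\label{main}
For $g\ge5$, the semigroup $\Sigma_g=\langle g,\ldots,2g-2\rangle$ is
not generated by a $\delta$-sequence, and it is not the semigroup at
infinity of a plane curve in characteristic zero. However, it is the
semigroup at infinity of a plane curve in characteristic $p$, defined
over $\F_p$ and having a node as its only affine singularity, in the
following cases.
\begin{itemize}
\item[(1)] If $g\equiv3,6,7$ or $10\pmod{12}$: for every prime
$p\nmid2g-1$, with at most two exceptions.
\item[(2)] If $g\not\equiv2\pmod3$: for every prime $p\nmid2g-1$ such
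that $p\equiv3\pmod4$, with at most two exceptions.
\item[(3)] If $p$ is any given prime: for infinitely many $g$.
\end{itemize}
Consequently, there is a constant $g_0$ such that, in every positive
characteristic, some plane curve with only one place at infinity has a
semigroup at infinity of genus at most $g_0$ which is not generated by
a $\delta$-sequence. Genus $6$ suffices for all but at most three
primes.
\end{theo}

\begin{proof}
The first assertion follows from Lemma \ref{notdelta} and Theorem
\ref{AM}. Put $(s,i)=(2g-1,g-1)$; then $\gcd(i(i+1),s)=1$. By
Propositions \ref{curve} and \ref{trinomial}, in each case it is
enough to find a $p$-admissible integer for $(s,i)$.

We have $\gcd(i-1,s)=\gcd(g-2,3)$, which is $1$ in cases (1) and (2).
So (2) follows from Proposition \ref{admissible}(ii). As
$-2i\equiv1\pmod s$, we have $\jac{-i}{s}=\jac{2}{s}$. In case (1),
$g\equiv2$ or $3\pmod4$, so $s\equiv\pm3\pmod8$ and this symbol is
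$-1$. Thus (1) follows from Proposition \ref{admissible}(i). Case (3)
is Lemma \ref{elementary}, with $g=u+1$.

Finally, (1) with $g=6$ covers all primes except $11$ and at most two
others. For each remaining prime choose one $g\ge5$ as in (3), and let
$g_0$ be the largest value of $g$ used.
\end{proof}

The curve in this proof does not depend on $p$. So planarity in
characteristic zero cannot be detected by reduction modulo primes.

\begin{co}
Let $\cA=\cA_{11,5}$, a finitely generated ring which is free as an
abelian group. For all but at most three primes $p$, the
$\F_p$-algebra $\cA/p\cA$ is generated by two elements. The
$\overline{\Q}$-algebra $\cA\otimes\overline{\Q}$ is not.
\end{co}

\begin{proof}
For these primes, the elements $x,y\in\cA$ of Proposition
\ref{trinomial} generate $\cA\otimes\overline{\F}_p$, and hence
$\cA/p\cA$. Two generators of $\cA\otimes\overline{\Q}$ would give a
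plane curve in characteristic zero with semigroup $\Sigma_6$.
\end{proof}

We turn to valuations. A plane curve $C:f=0$ of degree $d$ with only
one place at infinity $P$ defines a plane valuation at infinity $\nu$
of type B, with values in $\Z^2$ ordered lexicographically
\cite[Sect. 3.2]{gm}. For a polynomial $h$ not divisible by $f$, it is
given by
\[
\nu(f^ah)=(a,\ \ord_P(h)-ad^2).
\]
Its semigroup at infinity is
$S_{\nu,\infty}=-\nu(k[x,y]\setminus\{0\})$. Under the hypothesis of
Theorem \ref{AM}, \cite[Th. 4.1]{gm} says that $S_{\nu,\infty}$ is
generated by a $\delta$-sequence of type B. This is a set
$\{(0,\delta_0),\ldots,(0,\delta_h),(-1,\delta_0^2)\}$, where
$\delta_0,\ldots,\delta_h$ is a $\delta$-sequence.

\begin{co}
In every positive characteristic there is a plane valuation at
infinity of type B whose semigroup at infinity is not generated by a
$\delta$-sequence of type B, and is isomorphic to $\Sigma_g\oplus\N$
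with $5\le g\le g_0$. One can take $g=6$ for all but at most three
primes.
\end{co}

\begin{proof}
Take $C$ from Theorem \ref{main}. Then
$S_{\nu,\infty}=(\{0\}\times\Sigma_g)+\N\,(-1,d^2)$. If a
$\delta$-sequence of type B generated it, intersecting with
$\{0\}\times\Z$ would contradict Lemma \ref{notdelta}.
\end{proof}

Our last theorem answers the second question.

\begin{theo}\label{infinite}
Let $k$ have any characteristic $p>0$. Each of the following curves
with only one place at infinity has infinitely many embeddings in
$\A^2$, no two of which are $F$-equivalent:
\begin{itemize}
\item[(1)] the nodal cubic;
\item[(2)] the smooth curve $y^{p^2}+x^{p+1}+xy^p+xy+x=0$.
\end{itemize}
In both cases, automorphisms and Frobenius substitutions cannot bring
all the embeddings to bounded degree.
\end{theo}

\begin{proof}
Both curves have plane models on which $\gamma$ is unbounded: the
first by Lemma \ref{elementary} and Proposition \ref{trinomial}, and
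the second by Proposition \ref{smooth}. By Proposition
\ref{invariant}, $\gamma$ is constant on each $F$-equivalence class.
It is at most $(d-1)(d-2)/2$ if the class contains a curve of degree
$d$. Both assertions follow.
\end{proof}

\begin{rem}
By Theorem \ref{AM}, every plane curve with semigroup $\Sigma_g$,
$g\ge5$, has degree divisible by $p$. The degrees of our models must
therefore grow with $p$, which is why Theorem \ref{main} does not
conflict with the Lefschetz principle. The behaviour of the translates
is also far from that in characteristic zero, where by Moh's theorem
\cite{moh} they are all equisingular at infinity. In Theorem
\ref{infinite} the curve is fixed, while its translates have
components of arbitrarily large genus.
\end{rem}

\begin{rem}
We have not determined all the semigroups at infinity in
characteristic $p$, and two more specific points remain open. First,
the two possible exceptional primes in Theorem \ref{main} come from
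the sieve argument. We expect that there are none, but the proof does
not locate them, so the constant $g_0$ is not effective. Second, the
curves in Theorem \ref{main} have a node, and the genus of the smooth
curve in Theorem \ref{infinite} grows with $p$. We do not know whether
the semigroup at infinity of a {\it smooth} plane curve is generated
by a $\delta$-sequence whenever $p$ is large compared with its genus.
\end{rem}

\end{document}
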